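# Path Integral Monte Carlo Estimators for Electronic Forces and Force Constants of All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct Path Integral Monte Carlo (PIMC) estimators for all derivatives of the electronic partition function with respect to the nuclear positions. They are unbiased at every time step, and all their moments remain bounded as the time step goes to zero. Each path is smoothed into a taut string, and a space warp is applied to the string alone. This gives a weight that is holomorphic in the nuclear displacements. Its derivatives of order $k$ have root mean square at most $k!\,C^k$. For distinguishable particles, bosons, and fermions sampled with their sign, $C$ is polynomial in the number of electrons. The result also holds for paths restricted by time-independent nodes that are carried along with the nuclei and satisfy a thickness condition. For forces, we extend it to the pair-product and nodal actions and to backflow nodes. The results are analytical, and no simulations are reported.

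## I. Introduction

The Born-Oppenheimer free energy $\mathcal F$ is used mostly through its derivatives. The first derivatives are the forces. The second derivatives give vibrational frequencies and distinguish minima from transition states, and the higher ones give anharmonic corrections. Quantum Monte Carlo has difficulty with all of them, because each differentiation sharpens the singularities at the nuclei and at the fermion nodes.

Zong and Ceperley [1] obtained the force by differentiating the action $U$ of a discretized path integral. Their estimator has a finite variance at each time step $\tau$. From the fluctuations of one time slice they estimated that the variance grows as $\tau^{-1/2}$. They used nodes independent of the nuclei and left moving nodes to future work. One more differentiation gives

$$\beta\mathcal F''=\langle U''\rangle-\langle U'^2\rangle+\langle U'\rangle^2 .$$

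Here $U''$ contains a smeared contact term, and its variance diverges as $\tau\to0$ even after averaging along the path (Sec. V).

Later work has concentrated on first derivatives. The Coulomb singularity can be removed by zero-variance terms [2] or by filtering [3]. The nodal singularity of variational Monte Carlo can be removed by reweighting [4] or by averaging over proposals [5]. Rousset [6] gave a probabilistic formula for the nodal derivative of the fixed-node energy. Van Rhijn *et al.* [7] obtained unbiased finite-variance first derivatives in diffusion Monte Carlo, but gave no bound uniform in $\tau$. Force constants have been evaluated directly in ground state calculations [8] and fitted to forces at displaced geometries [9]. We know of no unbiased estimator of second or higher nuclear derivatives for Coulomb path integrals whose variance is known to stay bounded as $\tau\to0$.

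A natural remedy is the space warp [10], which carries nearby electrons along with a displaced nucleus. The same distortion underlies Hunziker's proof that electronic levels are analytic in the nuclear coordinates [11]. However, warping every time slice changes the diffusion constant of the path, and the variance then grows as $1/\tau$ (Sec. V).

In this paper we warp only a smoothed copy of the path. The copy follows the path closely near a singularity and loosely elsewhere. Virial estimators also treat the slow and fast parts of a path differently [12], and path shifts adapted to the distance from a boundary appear in the work of Thalmaier [13]. Our smoothed copy is the taut string, known from statistics [14] and studied for Brownian paths in tubes of constant width [15]. The new elements are its use in a change of variables and the resulting bounds to all orders.

We first define the estimators and bound their moments. We then treat forces with the actions of Ref. [1]. Finally, we apply the results to hydrogen and to protons in an electron gas.

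## II. Path Integral and Force Constant Calculation

We use atomic units. There are $N$ electrons, with coordinates $R\in\mathbb R^n$, $n=3N$, in a periodic cube of side $L\ge1$. Nuclei of charge at least 1 sit at distinct points $X_a+u_a$, and we differentiate with respect to the displacements $u$ at $u=0$. The nuclear repulsion is explicit and is omitted.

A *pair* consists of two electrons, or of an electron and a nucleus. It has charge product $q$ and relative coordinate $x$, and we set $Q=\sum_{\rm pairs}|q|$. The symbol $|\cdot|$ denotes the maximum norm, and $|x|$ is measured to the nearest periodic image. The norms $|\cdot|_1$ and $|\cdot|_2$ are the usual ones. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the constants in condition (V) below.

Let $M$ be even and $\tau=\beta/M\le1$. A path is $\omega=(R_0,\dots,R_M)$, with $R_0$ in the cell and $R_M=PR_0+Lw$. Here $w\in\mathbb Z^n$, and $P$ belongs to a group $G$ of permutations of electrons with equal spin. Write $\Delta f_i=f_i-f_{i-1}$ and

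$$(f,g)=\frac1\tau\sum_{i=1}^M\Delta f_i\cdot\Delta g_i,\qquad\|f\|^2=(f,f).$$

The free path measure and the partition function are

$$d\nu=\frac1{|G|}\sum_{P,w}\frac{e^{-\|\omega\|^2/2}}{(2\pi\tau)^{nM/2}}\,dR_0\cdots dR_{M-1},\qquad Z(u)=\int\chi_u\,e^{-U_u}\,d\nu .\tag{1}$$

The factor $\chi_u$ is 1 if every slice lies in an open, periodic, $G$-invariant region $\Omega_u$, and 0 otherwise. For *unrestricted* paths, $\Omega_u=\mathbb R^n$. For *restricted* paths, $\Omega_u$ is the region where the trial determinants are positive, and $G$ consists of the even permutations of each spin species. We write $\chi$, $U$, $\Omega$ for the values at $u=0$, and $\langle\cdot\rangle$ for the normalized average there.

Until Sec. IV the action is

$$U_u=\tau\sum_{i=0}^{M-1}\sum_{\rm pairs}q\,v_\tau(x_i),$$

where the periodic potential $v_\tau$ is regularized on the scale $\sqrt\tau$:

**(V)** For real $x\ne0$, $v_\tau(x+\zeta)$ extends holomorphically to $|\zeta|\le c_0|x|$, and is bounded there by $C/(|x|+\sqrt\tau)$.

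An example is the Ewald potential with each $1/r$ replaced by the Deutsch form $(1-e^{-r/\sqrt\tau})/r$. Indeed, for small $c_0$ the complex distance $r$ stays in a narrow sector around the positive axis, with modulus comparable to $|x|$. The Kelbg potential, used in unrestricted simulations of hydrogen [16], satisfies (V) for the same reason. Both tend to the bare Coulomb potential as $\tau\to0$.

For restricted paths we assume that the forbidden region is thick:

**(T)** Every ball centered on $\partial\Omega$ has at least a fraction $\theta>0$ of its volume outside $\Omega$.

A *warp* is a map $\Phi_u(R)=R+D_u(R)$, where $D_u$ is periodic and commutes with permutations. We take $D_u$ to be $C^2$ in $R$, holomorphic in $u$ for $|u|<1/\Lambda$, and real for real $u$. Here $\Lambda\ge1$, and we require the following.

**(W1)** The quantity $|D_u|$ and the absolute row and column sums of $\nabla D_u$ are at most $\Lambda|u|$. Also $\sum_\alpha|y\cdot\nabla^2D_u^\alpha\,y|\le\Lambda|u|\,|y|_2^2$ for real $y$.

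**(W2)** $\Omega_u=\Phi_u(\Omega)$ for real $u$.

**(W3)** Two coinciding electrons are displaced equally, and an electron at $X_a$ is displaced by $u_a$.

For unrestricted paths such a warp always exists. Displace an electron at $r$ by

$$\sum_a u_a\,\varphi_a(r),\tag{2}$$

where the $\varphi_a$ are smooth bumps with disjoint supports and $\varphi_a(X_a)=1$. Then $\Lambda$ depends only on the smallest distance between nuclei.

We now smooth the path. Let $\Sigma$ be the set of configurations that lie outside $\Omega$ or in which some pair coincides. Define the *clearance*

$$\ell(R)=\min\{1,\operatorname{dist}(R,\Sigma)\},\qquad\ell_i=\ell(R_i).$$

It is 1-Lipschitz in the maximum norm. The *taut string* $\bar\omega=(\bar R_i)$ is the unique minimizer of $\|\bar\omega\|^2$ subject to

$$\bar R_0=R_0,\qquad\bar R_M=R_M,\qquad|\bar R_i-R_i|\le\ell_i/2 .\tag{3}$$

This separates into $n$ scalar problems, each solved in $O(M)$ operations [14]. A *knot* is an interior slice $i$ and a component $\alpha$ at which the string touches a barrier $R_i^\alpha\pm\ell_i/2$. Let $J$ be the number of knots. We need three properties of the string.

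First, put $m_i=(2\bar R_i-\bar R_{i-1}-\bar R_{i+1})/\tau$. Summation by parts gives $(f,\bar\omega)=\sum_i f_i\cdot m_i$ whenever $f$ vanishes at both ends. By optimality, $m_i^\alpha=0$ away from knots, and

$$(R_i^\alpha-\bar R_i^\alpha)\,m_i^\alpha=\tfrac12\ell_i|m_i^\alpha| .\tag{4}$$

Second, the map $\omega\mapsto\bar\omega$ is $\tfrac32$-Lipschitz in the maximum norm. For scalar paths,

$$\|\max(y,y')\|^2+\|\min(y,y')\|^2\le\|y\|^2+\|y'\|^2,$$

so raising the barriers and ends cannot lower the string. Raising them all by a constant raises the string by that constant. Hence the string moves no more than its barriers and ends do.

Third, each barrier value is strictly increasing in $R_i^\alpha$. For almost every path, therefore, no three barrier or end points of one component, at distinct slices, are collinear. Then $m_i^\alpha\neq0$ at every knot, and the knots persist under small changes of the path. Thus, almost everywhere,

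$$\partial\bar\omega/\partial\omega=\mathsf S\mathsf V .\tag{5}$$

Here $\mathsf V$ gives the variation of the ends and of the barriers at the knots, and $\mathsf S$ interpolates these values linearly. This matrix has rank at most $J+n$ and norm at most $3/2$.

We displace slice $i$ by $h_i=D_u(\bar R_i)$ and define

$$W_u=\det\!\Big(1+\frac{\partial h}{\partial\omega}\Big)\exp\Big[-(\omega,h)-\tfrac12(h,h)-U_u(\omega+h)+U(\omega)\Big].\tag{6}$$

The determinant is taken in the variables $R_0,\dots,R_{M-1}$. By Eq. (5), it reduces to one of size $J+n$.

The error bound involves two constants that do not depend on $\tau$. The first is $H=CQ$ for unrestricted paths, and $H=CQ+C(n,\theta)$ for restricted ones. The second, $z_0>0$, is the free weight of the continuous closed paths with $P=1$ that stay in $\Omega$. For unrestricted paths, $z_0\ge1/N!$. Put

$$\Xi_0=Cn^3H\Big[1+\beta HQ^2+n\ln\big(1+L/\sqrt\beta\big)+\ln(1+1/z_0)\Big].\tag{7}$$

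**Theorem 1.** *Assume (V) and (W1)–(W3), and also (T) if the paths are restricted. For every time step and every $p\ge1$:*

*(i) $W_u$ is holomorphic for $|u|<c/\Lambda$, and $Z(u)=Z(0)\langle W_u\rangle$ for real $u$ in this range.*

*(ii) $\langle|W_u|^p\rangle\le2$ for all complex $u$ with $|u|\le c/(p\Lambda\Xi_0)$.*

*(iii) For every multi-index $\gamma$ of order $k$, the derivatives at $u=0$ satisfy*

$$\langle\partial^\gamma W\rangle=\frac{\partial^\gamma Z}{Z},\qquad\big\langle|\partial^\gamma W|^p\big\rangle^{1/p}\le2\,\gamma!\,(Cp\Lambda\Xi_0)^k .\tag{8}$$

The derivatives of $\mathcal F=-\beta^{-1}\ln Z$ are polynomials in these averages. For example, consider one coordinate $u$ with $D_u=u\xi$. Put $\xi_i=\xi(\bar R_i)$ and $K=\partial(\xi_i)/\partial\omega$, and let dots denote derivatives of $U_u(\omega+u\xi)$ at $u=0$. Then

$$W'=\operatorname{tr}K-(\omega,\xi)-\dot U,\qquad W''=W'^2-\operatorname{tr}K^2-\|\xi\|^2-\ddot U .$$

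The force is $\langle W'\rangle/\beta$, and the force constant is $(\langle W'\rangle^2-\langle W''\rangle)/\beta$.

The deformation does not change $P$. The unrestricted fermion partition function is therefore $Z(0)\langle(-1)^PW_u\rangle$, and the same moment bounds apply. Errors in ratios are then enlarged by the inverse average sign, as for any observable.

By (ii), $Z(u)/Z(0)$ is bounded and holomorphic on a polydisc independent of $\tau$. By Vitali's theorem, convergence for real $u$ as $\tau\to0$ implies convergence of every derivative.

## III. Variance of the Estimators

We now prove Theorem 1. We bound $W_u$ path by path in terms of $J$ and two other quantities. We then show that all three have exponential moments uniformly in $\tau$. The first of the two is the *clock*

$$A=\sum_{i=0}^Ma_i,\qquad a_i=\frac{\tau}{\ell_i^2+\tau}.$$

The second is the *energy* $\mathcal E$. It is the minimum of $\|g\|^2$ over paths $g$ that have the ends of $\omega$ and satisfy $|g_i-R_i|\le\ell_i/4$.

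Let $\Gamma=\sum_i\ell_i|m_i|_1$, and let $g$ attain $\mathcal E$. Equation (4) gives $(g-\bar\omega,\bar\omega)\ge\Gamma/2-\Gamma/4$. On the other hand, $(g-\bar\omega,\bar\omega)=\|g\|^2/4-\|g/2-\bar\omega\|^2$. Hence

$$\Gamma\le\mathcal E,\qquad\|\bar\omega\|^2\le\mathcal E ,\tag{9}$$

where the second inequality holds because $g$ satisfies Eq. (3).

**Lemma 1.** *Part (i) of Theorem 1 holds. Moreover, for $\Lambda|u|<c$,*

$$|W_u|\le e^{C\Lambda|u|\Xi},\qquad\Xi=n+J+\mathcal E+A+\beta Q^2 .$$

*Proof.* Write $\epsilon=\Lambda|u|$, and take $\epsilon\le1/2$.

For real $u$, the map $\omega\mapsto h$ is $\tfrac32\epsilon$-Lipschitz. So $\omega\mapsto\omega+h$ is a bi-Lipschitz bijection with positive Jacobian. It respects the condition $R_M=PR_0+Lw$ and commutes with lattice translations.

The map $\Phi_u^{-1}$ is 2-Lipschitz, and $|h_i-D_u(R_i)|\le\epsilon\ell_i/2$. Hence

$$|\Phi_u^{-1}(R_i+h_i)-R_i|\le\ell_i/2 .$$

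If $\ell_i>0$, both points lie in $\Omega$. If $\ell_i=0$, they coincide. Thus $\chi_u(\omega+h)=\chi(\omega)$, and changing variables in Eq. (1) gives $Z(u)=Z(0)\langle W_u\rangle$.

Now let $u$ be complex. The matrix $\partial h/\partial\omega$ has at most $J+n$ nonzero eigenvalues, each of modulus at most $\tfrac32\epsilon$. The determinant is therefore at most $e^{3\epsilon(J+n)/2}$ in modulus.

By (W1), the Euclidean operator norm of $\nabla D_u$ is at most $\epsilon$. So $|(h,h)|\le\epsilon^2\mathcal E$ and $|(\bar\omega,h)|\le\epsilon\mathcal E$. Taylor's formula gives

$$|2h_i-h_{i-1}-h_{i+1}|_1\le\epsilon\Big(\tau|m_i|_1+\tfrac12|\Delta\bar R_i|_2^2+\tfrac12|\Delta\bar R_{i+1}|_2^2\Big).$$

Summing by parts and using $|R_i-\bar R_i|\le\ell_i/2\le1/2$, we obtain

$$|(\omega-\bar\omega,h)|\le\tfrac12\epsilon\,(\Gamma+\|\bar\omega\|^2)\le\epsilon\mathcal E .$$

The kinetic terms in Eq. (6) thus total at most $3\epsilon\mathcal E$ in modulus.

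Finally, consider the shift $\zeta$ of a relative coordinate $x_i$. It is a $2\epsilon$-Lipschitz function of $\bar R_i$, and by (W3) it vanishes when the pair coincides. Since $\ell_i\le|x_i|$,

$$|\zeta|\le2\epsilon(|x_i|+\ell_i/2)\le3\epsilon|x_i| .$$

By (V), $W_u$ is holomorphic for $\epsilon<c$. By the Schwarz lemma, $v_\tau$ changes by at most $C\epsilon/(|x_i|+\sqrt\tau)$. Also $\tau/(|x_i|+\sqrt\tau)\le\sqrt{\tau a_i}$. Summing with the Cauchy-Schwarz inequality gives

$$|U|\le CQ\sqrt{\beta A},\qquad|U_u(\omega+h)-U(\omega)|\le C\epsilon\,Q\sqrt{\beta A}.\tag{10}$$

Since $2Q\sqrt{\beta A}\le A+\beta Q^2$, the lemma follows. ∎

To estimate moments, we compare each half of a closed path with a free random walk. Let $\mathbb E$ denote the average over a walk with a uniform starting point in the cell and Gaussian steps of variance $\tau$ per component. The periodic free propagator at time $\beta/2$ is at most $(L^{-1}+(\pi\beta)^{-1/2})^n$. For a periodic functional $f\ge0$ of the first half of the path, integrating out the second half gives

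$$\int f\,d\nu\le\kappa\,\mathbb Ef,\qquad\kappa=\big(1+L/\sqrt{\pi\beta}\big)^n .\tag{11}$$

The same holds for the second half read backwards. Primes on $A$, $\mathcal E$ and $\chi$ will denote the corresponding quantities for the slices $0,\dots,M/2$.

Let $b=2+\beta+\ln\kappa$. We say that $X\ge0$ has *scale* $s$ if $\int\chi e^{X/s}d\nu\le e^b$. By Hölder's inequality, scales add when functionals are added. A positive constant is its own scale. If $\int e^Xd\nu\le\kappa$, then the positive part $X_+$ has scale 1.

**Lemma 2.** *The clock $A$ has scale $2H$.*

*Proof.* Let $a=\tau/(\ell^2+\tau)$, and let $f$ be a periodic function that vanishes outside $\Omega$. Put $\mathcal D=\int f\,(1-e^{\tau\nabla^2/2})f$, with all integrals over the cell. We first show that

$$\int af^2\le H\Big(\mathcal D+\tau\int f^2\Big).\tag{12}$$

Set $g=e^{\tau\nabla^2/2}f$. In Fourier space one sees that

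$$\int(f-g)^2\le\mathcal D,\qquad\tau\int|\nabla g|_2^2\le2\mathcal D .$$

Since $a\le1$, it suffices to bound $\int_\Omega ag^2$. With $d=\operatorname{dist}(R,\Omega^c)$,

$$a\le\tau+\sum_{\rm pairs}\frac{4\tau}{|x|^2}+\frac{\tau}{d^2+\tau}.$$

The Hardy inequality $\int g^2/|x|^2\le C\int(|\nabla g|_2^2+g^2)$ handles the pairs, of which there are at most $Q$. This proves Eq. (12) for unrestricted paths.

For the last term we use a second Hardy inequality [17]. Under (T), Lipschitz functions $\psi$ with compact support in $\Omega$ satisfy

$$\int\frac{\psi^2}{d^2}\le C(n,\theta)\int|\nabla\psi|_2^2 .$$

It passes to periodic functions on multiplying by ever wider cutoffs.

Let $\mathcal L$ be the layer $\{R\in\Omega:d<2\sqrt\tau\}$. We apply the inequality to $\eta g$, where $\eta$ rises linearly from 0 at $d=\sqrt\tau$ to 1 at $d=2\sqrt\tau$. This gives

$$\int_\Omega\frac{\tau g^2}{d^2+\tau}\le C(n,\theta)\Big(\tau\int|\nabla g|_2^2+\int_{\mathcal L}g^2\Big).$$

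Now $\mathcal D$ is half the integral of $(f(R)-f(R'))^2$ against the free propagator. By (T), one step from $\mathcal L$ leaves $\Omega$ with probability at least $c(n,\theta)$. Hence $\int_{\mathcal L}f^2\le C(n,\theta)\mathcal D$. The same then holds for $g$, and Eq. (12) follows. We may take $H\ge1$.

Consider the positive operator

$$\mathcal T=e^{a/2H}\,1_\Omega\,e^{\tau\nabla^2/2}\,1_\Omega\,e^{a/2H}.$$

For $f=1_\Omega e^{a/2H}\psi$, Eq. (12) gives

$$\int\psi\,\mathcal T\psi=\int f^2-\mathcal D\le\int f^2\Big(1-\frac aH+\tau\Big)\le e^\tau\int\psi^2 .$$

So $\mathcal T$ has norm at most $e^\tau$, and $\mathbb E\,\chi'e^{A'/H}\le e^{1+\beta/2}$. Equation (11) and the Cauchy-Schwarz inequality between the two halves complete the proof. ∎

**Lemma 3.** *The energy $\mathcal E$ has scale $Cn^3H$.*

*Proof.* Since $\mathcal E$ is at most the sum of the energies of the two halves, we consider $\mathcal E'$. We cut the free walk, continued beyond slice $M/2$, into successive blocks. A block that starts at slice $\sigma$, with $\rho=\ell_\sigma$, ends at the first $\sigma'>\sigma$ for which

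$$|R_{\sigma'}-R_\sigma|>\rho/16\quad\text{or}\quad(\sigma'-\sigma)\tau\ge\rho^2 .$$

Build a polygon $g$ as follows. Join $R_\sigma$ to $R_{\sigma'}$ by a straight line. If the last step exceeds $\rho/16$, insert a vertex at $R_{\sigma'-1}$. If $\sigma<M/2<\sigma'$, join $R_\sigma$ directly to $R_{M/2}$ instead. Inside a block, $|g_i-R_i|\le3\rho/16$ and $\ell_i\ge15\rho/16$, so $g$ is admissible for $\mathcal E'$.

The block contributes at most $ny$ to $\|g\|^2$, where $y=1+y_1+y_2+y_3$ and:

- $y_1=\rho^2/((\sigma'-\sigma)\tau)$.
- $y_2$ is the largest value of $|\Delta R_i|^2/\tau$ among those of the next $1+\lfloor\rho^2/\tau\rfloor$ steps that exceed $\rho/16$. It is 0 if there are none.
- $y_3=|R_{M/2}-R_\sigma|^2/((M/2-\sigma)\tau)$.

Condition on the walk up to $\sigma<M/2$, and let $t\ge1$. The Gaussian maximal inequality gives $\Pr(y_1>t)\le2ne^{-t/512}$. A union bound gives

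$$\Pr(y_2>t)\le2n\,(1+\rho^2/\tau)\,e^{-\rho^2/(1024\tau)}\,e^{-t/4}\le Cne^{-t/4}.$$

Also $\Pr(y_3>t)\le2ne^{-t/2}$. Hence $\Pr(y>t)\le Cne^{-t/C}$.

Within the block, $\ell_i$ lies between $15\rho/16$ and $17\rho/16$. So the block's clock $A_\sigma=\sum_{\sigma\le i<\sigma'}a_i$ satisfies $1/(2y)\le A_\sigma\le2$. By the tail bound, there are absolute constants $C_1,C_2$ such that, conditionally,

$$\mathbb E\,e^{2y/(C_1n)}\le\tfrac32,\qquad\mathbb E\,e^{-2C_2nA_\sigma}\le\tfrac12 .$$

For the second inequality, note that $y\le Cn$ with probability at least $3/4$.

By the Cauchy-Schwarz inequality, the product over blocks of $\exp[y/(C_1n)-C_2nA_\sigma]$ is a supermartingale. We stop it after the last block that starts before $M/2$, and obtain

$$\mathbb E\exp\Big[\frac{\mathcal E'}{C_1n^2}-C_2n(A'+2)\Big]\le1 .$$

By Eq. (11), the positive part of the exponent has scale 1. Lemma 2 now gives the claim. ∎

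**Lemma 4.** *The number of knots $J$ has scale $Cn^3H$.*

*Proof.* Fix the ends of the path, and let $\hat\omega$ be $\bar\omega$ minus the straight line between them. The map $\omega\mapsto\omega+\hat\omega/2$ is the identity plus a $\tfrac34$-Lipschitz map. It is therefore a bijection of the interior slices.

By Eq. (5), its Jacobian is $\det(1+\mathsf{VS}/2)$, a determinant of size $J$. Interpolation reproduces the values at the knots, and $|\nabla\ell|_1\le1$. So $\mathsf{VS}$ differs from the identity by a matrix of norm at most $1/2$. Every eigenvalue of $1+\mathsf{VS}/2$ thus has modulus at least $5/4$.

By Eqs. (4) and (9), the kinetic action increases by

$$\tfrac12(\omega,\hat\omega)+\tfrac18\|\hat\omega\|^2=\tfrac14\Gamma+\tfrac58\|\hat\omega\|^2\le\mathcal E .$$

Changing variables gives

$$\int(5/4)^J\,e^{-\mathcal E}\,d\nu\le\int d\nu\le\kappa .$$

Hence $(J\ln\tfrac54-\mathcal E)_+$ has scale 1, and Lemma 3 completes the proof. ∎

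It remains to restore the interaction. By Eq. (10), $2|U|\le A/(2H)+C\beta HQ^2$. So

$$\int\chi e^{2|U|}d\nu\le e^{b'},\qquad b'=b+C\beta HQ^2 .$$

The Cauchy-Schwarz inequality gives $z_0^2\le(\int\chi\,d\nu)^2\le Z(0)\,e^{b'}$. If $X$ has scale $s$, a second application gives

$$\langle e^{X/2s}\rangle\le\frac1{Z(0)}\Big(\int\chi e^{X/s}d\nu\int\chi e^{-2U}d\nu\Big)^{1/2}\le\frac{e^{2b'}}{z_0^2}.\tag{13}$$

Take $X=\Xi-\beta Q^2$, which has scale $Cn^3H$ by Lemmas 2–4. By Jensen's inequality, dividing the exponent by $B\geq1$ takes the $B$-th root of the bound. With $B=C[b'+\ln(1+1/z_0)]$ we obtain

$$\langle e^{\Xi/\Xi_0}\rangle\le2 .$$

Together with Lemma 1, this proves part (ii). It also permits differentiation under the average. Cauchy's formula on the polydisc of radius $c/(p\Lambda\Xi_0)$, followed by Minkowski's inequality, gives Eq. (8). Theorem 1 is proved. ∎

## IV. Forces with the Pair and Nodal Actions

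For first derivatives we can use the more accurate actions of Ref. [1], and the nodes need not move with the coincidence points.

Let $U$ now be the exact pair-product action [18] of a periodic Coulomb potential $v$, with $|v|\le C/|x|$ and $|\nabla v|\le C/|x|^2$. Replace $\chi$ in Eq. (1) by a nodal weight $\Pi$. The image approximation used in Ref. [1] is

$$\Pi=\chi\prod_{i=0}^{M-1}\big(1-e^{-2d_id_{i+1}/\tau}\big),\tag{14}$$

where $d_i$ is the Euclidean distance from $R_i$ to the nodes.

**Theorem 2.** *In each of the following cases, the force estimator is unbiased and each of its moments is bounded uniformly in $\tau$.*

*(a) The weight $\Pi$ is any function of the path with values in $[0,1]$ that is independent of the nuclei, and $\int\Pi\,d\nu$ is bounded below as $\tau\to0$. The estimator is that of Ref. [1], namely $-\beta^{-1}\partial U/\partial X_a$.*

*(b) The weight is Eq. (14), and (T), (W1) and (W2) hold. The warp need only be continuously differentiable in real $u$, and (W3) is not required. The estimator is $\beta^{-1}\partial W/\partial u_a$, where the factor $\Pi_u(\omega+h)/\Pi(\omega)$ is included in Eq. (6).*

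Part (a) covers nodes that depend on a reference point. It shows that the $\tau^{-1/2}$ growth found in Ref. [1] belongs to a single slice and disappears in the path average. Part (b) supplies the force due to moving nodes.

*Proof.* Consider one pair, and join its slices by Brownian bridges, with average $\mathbb E_b$. Its action is $U_{\rm pair}=-\ln\mathbb E_be^{-\mathcal V}$, where $\mathcal V=\int_0^\beta qv(x_t)\,dt$. Put $I=\int_0^\beta|x_t|^{-2}dt$.

The Hardy inequality for $|x|^{-2}$ and the Feynman-Kac formula, applied to each half as in Eq. (11), give an absolute $\delta>0$ with

$$\int\mathbb E_b\,e^{\delta I}\,d\nu\le\kappa e^{C\beta}.$$

Since $|\mathcal V|\le C|q|\sqrt{\beta I}$, we have $j|\mathcal V|\le\delta I/2+C\beta q^2j^2$ for every $j\geq1$. Jensen's inequality gives $e^{j|U_{\rm pair}|}\le\mathbb E_be^{j|\mathcal V|}$. Hölder's inequality over the pairs then yields

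$$\int e^{2|U|}\,d\nu\le\kappa e^{C\beta Q^4}.$$

Moving the slices and nuclei with speed at most $\Lambda$ shifts each bridge with speed at most $2\Lambda$. (In case (a), take $\Lambda=1$.) Therefore

$$|\dot U_{\rm pair}|\le C\Lambda|q|\,\tilde I,\qquad\tilde I=\frac{\mathbb E_b[Ie^{-\mathcal V}]}{\mathbb E_be^{-\mathcal V}} .$$

By Jensen's inequality again,

$$e^{\delta\tilde I/4}\le\mathbb E_be^{\delta I/4-\mathcal V}\;\mathbb E_be^{\mathcal V}\le\mathbb E_be^{\delta I/2+2|\mathcal V|}\le e^{C\beta q^2}\,\mathbb E_be^{\delta I}.$$

The argument of Eq. (13) now bounds an exponential moment of $\tilde I$ in the interacting ensemble, uniformly in $\tau$. These bounds hold uniformly at nearby geometries, which justifies differentiation under the integral. This proves (a).

For (b), the change of variables in Lemma 1 and its determinant and kinetic bounds did not use (W3). Those terms contribute at most $C\Lambda\Xi$ to the derivative. Only the nodal weight remains.

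For any nodal point $z$, we have $\ell_i\le|R_i-z|_2$, and so

$$|D_u(\bar R_i)-D_u(z)|_2\le2\sqrt n\,\Lambda|u|\,|R_i-z|_2 .$$

Thus the deformation multiplies $d_i$ by a factor within $2\sqrt n\Lambda|u|$ of 1. This factor is differentiable at $u=0$ when the nearest nodal point is unique, which holds almost everywhere. The same bound dominates the difference quotients at fixed $\tau$.

With $s=2d_id_{i+1}/\tau$, the logarithmic derivative of one factor in Eq. (14) is at most

$$4\sqrt n\,\Lambda\,\frac{s}{e^s-1}\le4\sqrt n\,\Lambda\,e^{-s/2}\le4\sqrt n\,\Lambda\,(a_i+a_{i+1}).$$

The nodal term is therefore at most $8\sqrt n\Lambda A$.

Closed paths that stay in a fixed small ball inside $\Omega$ give a lower bound on $\int\Pi\,d\nu$ independent of $\tau$. Since $\Pi\le\chi$, Lemmas 2–4 and the argument of Eq. (13) bound all moments. ∎

## V. Hydrogen Atom and Molecules

Theorem 1 applies to H$_2$ in a periodic cell with the warp of Eq. (2). No exchange is needed for two electrons of opposite spin. It applies to H$_3$ and larger molecules when the sign is sampled. One ensemble of paths then gives the forces, the full Hessian and all anharmonic constants.

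The hydrogen atom already shows why the string is needed.

**Proposition 3.** *Take one electron and one proton with the Deutsch potential, and fix $\beta$, $L$ and a nonconstant bump $\varphi$. There is a $c>0$, depending on these data, such that for small $\tau$:*

*(a) The direct estimator $U'^2-U''$ of $Z''/Z$ has variance at least $c\,\tau^{-1/2}$.*

*(b) The force estimator from the ordinary space warp, in which $\bar R_i$ is replaced by $R_i$, has variance at least $c\,\tau^{-1}$.*

*Proof.* Given the even slices, the odd slices are independent. The variance of a sum of nearest-neighbor terms is therefore at least the sum, over odd $i$, of the mean conditional variances due to $R_i$.

Here $v_\tau$ is bounded below and $Z$ is bounded above, uniformly in $\tau$. So the probability of any event is at least $c$ times its free probability.

(a) Since $|U'|\le CA$, the term $U'^2$ has bounded variance. With probability at least $c\tau^{3/2}$, both neighbors of slice $i$ lie within $\sqrt\tau$ of the proton. The conditional density of $y=x_i/\sqrt\tau$ is then bounded below on $1\le|y|\le2$. There the slice contributes

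$$-\tau^{-1/2}\,\partial_1^2\,\frac{1-e^{-|y|_2}}{|y|_2}+O(\tau)$$

to $U''$, for a displacement along the first axis. Its conditional variance is at least $c/\tau$. Summing over $M/2$ slices gives $c\tau^{-1/2}$.

(b) Choose a small ball away from the proton in which the symmetric part of $\nabla\xi$ is bounded away from zero. With probability at least $c$, both neighbors lie in this ball and within $\sqrt\tau$ of each other. Write $R_i$ as their midpoint plus $\sqrt\tau\,y$. For bounded $y$, the conditional density is bounded below. The part of $W'$ that depends on $y$ is $-2y\cdot\nabla\xi\,y+o(1)$. Each odd slice thus adds at least $c$ to the variance. ∎

By Theorem 1, the string estimators of both quantities have bounded variance.

## VI. Protons in an Electron Gas

For protons in an electron gas, Theorem 2(a) covers the force estimator used in Ref. [1], provided the free restricted partition function stays bounded below. Theorem 1 covers all orders in unrestricted simulations. We now verify (T) for the usual ground state nodes, with any number of electrons.

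A real plane-wave determinant $\Psi$ is an eigenfunction of the Laplacian on the torus. Mangoubi [19] proved that for a nonconstant real eigenfunction on a closed manifold, the set $\{\Psi<0\}$ fills a fixed positive fraction of every geodesic ball centered on a node. Larger balls in $\mathbb R^n$ are covered by periodicity.

Every boundary point of $\Omega=\{\Psi_\uparrow>0,\ \Psi_\downarrow>0\}$ is a node of one of the two determinants. Hence (T) holds. No smoothness of the nodal surface is needed, so crossings and conical points are allowed. Condition (T) is also preserved by bi-Lipschitz changes of coordinates. This has two consequences.

First, take plane-wave nodes in coordinates attached to the protons, so that $\Omega_u=\Phi_u(\Omega)$ with the warp of Eq. (2). All the hypotheses of Theorem 1 hold. Every derivative of the restricted free energy then has an estimator whose moments are bounded uniformly in $\tau$.

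Second, take backflow nodes $\Psi(Y_u(R))=0$ [20]. Suppose that the backflow map $Y_u$ is a diffeomorphism of the torus that commutes with permutations and is smooth in $R$ and $u$. Then $\Phi_u=Y_u^{-1}\circ Y_0$ satisfies (W1) and (W2) for small real $u$. Theorem 2(b) gives the full force, including its nodal part.

In both cases the derivatives belong to the chosen family of nodes and retain its fixed-node error.

## VII. Outlook

We have shown that nuclear derivatives of every order can be estimated by PIMC without bias at the given time step, and with moments that do not grow as the time step is reduced. The string is computed once for each sampled path and serves for all nuclei and all orders. The sampling algorithm is unchanged.

The results have several limits. The bounds concern the variance per sample and do not control autocorrelation times or the sign problem. The polynomial in Eq. (7) is crude, and we have not shown that the error on one nucleus is independent of the system size. For restricted paths the constants also depend on the nodes, and the method requires the distance to them. Practical efficiency remains to be tested.

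Beyond first order, we have not treated the exact pair action, the image action, or nodes that move relative to the coincidence points. Moving nodes that depend on a reference point are not covered at any order. For these, the main missing step is a version of Lemma 2 for regions that change with imaginary time.
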